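# THE TRANSFINITE UNCONDITIONAL BASIC SEQUENCE PROBLEM

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each limit ordinal $\alpha$ we find the best constant with which every Banach space contains a tree of unconditional sequences of order $\alpha$. It is the least integer $j$ such that $\alpha\le\omega^3\cdot j$, and it is infinite if $\alpha\ge\omega^4$.

## §0. Introduction.

A sequence $(x_i)$ of non-zero vectors in a Banach space is *$C$-unconditional* if
$$\Bigl\|\sum\epsilon_ia_ix_i\Bigr\|\le C\Bigl\|\sum a_ix_i\Bigr\|$$
for all scalars $a_i$ and all signs $\epsilon_i$. By Dvoretzky's theorem, every infinite-dimensional space contains $(1+\epsilon)$-unconditional sequences of every finite length. On the other hand, Gowers and Maurey [GM] constructed a space with no infinite unconditional sequence. Between these two statements lies a scale of others, indexed by the ordinals. Our purpose is to find where on this scale the positive answer stops.

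A *tree* on $X$ is a non-empty set $T$ of finite sequences of vectors that is closed under taking initial segments. We say, inductively, that $s\in T$ has *rank at least* $\alpha$ if, for every $\beta<\alpha$, some extension of $s$ by one vector belongs to $T$ and has rank at least $\beta$. The *order* of $T$ is the rank of the empty sequence. This way of measuring how nearly a space contains an infinite sequence of a given kind is due to Bourgain [B] (see also [JO]).

Let $T(X,C)$ be the tree of finite $C$-unconditional sequences in $X$, and set
$$u(X,\alpha)=\inf\{C:\ T(X,C)\text{ has order at least }\alpha\}.$$
The least $\alpha$ with $u(X,\alpha)=\infty$, if there is one, is the *unconditional index* of $X$. Dvoretzky's theorem gives $u(X,\omega)=1$. Here is our main result.

**Theorem 0·1.** *Let $j$ be a positive integer.*

*(i) Every infinite-dimensional Banach space $X$ satisfies $u(X,\omega^3\cdot j)\le j$.*

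*(ii) For every $\epsilon>0$ there is a space $X$ isomorphic to $\ell_2$ with $u(X,\omega^3\cdot j+\omega)\ge j+1-\epsilon$.*

*(iii) The Gowers–Maurey space $X_{GM}$ satisfies $u(X_{GM},\omega^4)=\infty$.*

It follows that, for every non-zero limit ordinal $\alpha$,
$$\sup_Xu(X,\alpha)=\min\{j:\alpha\le\omega^3\cdot j\},$$
where the minimum of the empty set is $\infty$. Thus almost isometric unconditionality is guaranteed up to $\omega^3$, and after that the best constant rises through the integers. The least possible unconditional index is $\omega^4$, and the original counterexample attains it.

The argument of [GM] has four layers: block vectors, $\ell_1$-averages, rapidly increasing sequences and special sequences. Each costs one factor of $\omega$. Part (i) says that no counterexample can manage with fewer.

Along the way we answer the same question for Milman's theorem on the stabilization of Lipschitz functions.

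**Theorem 0·2.** *Let $\phi$ be a real Lipschitz function on an infinite-dimensional Banach space. There is a number $c$ with the following property. For every $\epsilon>0$ there is a tree of linearly independent sequences, of order at least $\omega^2$, such that $|\phi-c|\le\epsilon$ on the unit sphere of the span of each of them. This becomes false if $\omega^2$ is replaced by $\omega^2+1$.*

The closest earlier positive result known to me is that of Odell, Rosenthal and Schlumprecht [ORS, Corollary 7]. In our language it yields $u(X,\omega^2)=1$, and an index of at least $\omega^3$. The extra factor of $\omega$ comes from Lemma 4 below, where a Krivine blocking is carried out diagonally across many Dvoretzky subspaces. Games like ours occur in [MMT], and ordinal versions of distortion are studied in [BCM].

Part (iii) is obtained by counting the steps in the proof in [GM]. Part (ii) combines the entropy method of Odell and Schlumprecht [OS] with the coding of Maurey and Rosenthal [MR], as used in [GM, §1]. The additions needed here are the ordinal count and a recursive norm that gives the exact constant.

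These results are a sharp complement to [GM]. I do not claim that they match it in importance.

There are five further sections. The first translates ranks into games. The second proves the positive half of Theorem 0·2, and the third deduces Theorem 0·1(i). The fourth treats the spaces of Schlumprecht and of Gowers and Maurey. The last constructs the extremal norms on Hilbert space.

Scalars are real throughout, and $X$ is always infinite-dimensional.

## §1. Trees and games.

We define games $G_1,G_2,G_3$ between a *builder* and an *opponent*. In $G_1$ the opponent names a positive integer $n$ and the builder names $n$ vectors. In $G_{r+1}$ the opponent names a positive integer $k$, and then $G_r$ is played $k$ times in succession. The *outcome* is the sequence of all the vectors named.

**Lemma 1.** *Let $T$ be a tree and let $s\in T$. Then $s$ has rank at least $\beta+\omega^r$ if and only if the builder can force an outcome $t$ of $G_r$ such that the concatenation $s^\frown t$ belongs to $T$ and has rank at least $\beta$.*

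**Proof.** A sequence has rank at least $\beta+n$ if and only if it has an extension by $n$ vectors of rank at least $\beta$. Taking the supremum over $n$ gives the case $r=1$.

Suppose the lemma holds for $r$. By induction on $k$, the rank of $s$ is at least $\beta+\omega^r\cdot k$ if and only if the builder can reach rank at least $\beta$ after $k$ plays of $G_r$. Taking the supremum over $k$ gives the lemma for $r+1$. $\square$

In particular, $T$ has order at least $\omega^3\cdot j$ if and only if the builder can play $G_3$ a total of $j$ times without leaving $T$.

## §2. Realizable types.

We shall use three known finite-dimensional results. The first is the theorem of Dvoretzky and Milman (see [MS]). The second is the finite form of Krivine's theorem [K] (see [ORS, Theorem 9]). The third is the second stabilization principle of [ORS].

Call $x_1,\dots,x_n$ *$\epsilon$-Euclidean* if $\bigl|\|\sum a_ix_i\|-\|a\|_2\bigr|\le\epsilon\|a\|_2$ for all $a\in\mathbb R^n$.

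**(D)** *Given finitely many Lipschitz functions on $X$, an integer $n$ and $\epsilon>0$, there is an $\epsilon$-Euclidean sequence of length $n$ such that each function oscillates by less than $\epsilon$ on the unit sphere of its span.*

**(K1)** *Given $C,\epsilon,k$, there is $n$ such that every basis of length $n$ with basis constant at most $C$ has a block basis of length $k$ that is $(1+\epsilon)$-equivalent to the unit vector basis of $\ell_p^k$, for some $1\le p\le\infty$.*

**(K2)** *Given $C,\epsilon,k$, there is $n$ such that, for every basis of length $n$ with basis constant at most $C$ and every $C$-Lipschitz function on its span, there is a block basis of length $k$ on the unit sphere of whose span the function oscillates by less than $\epsilon$.*

By repeated application, (K2) holds for any fixed finite number of functions at once.

By a *type* we mean an ultrafilter $\tau$ on the unit sphere of $X$. For a Lipschitz function $\phi:X\to\mathbb R$ write $\tau(\phi)=\lim_{x\to\tau}\phi(x)$, and put
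$$\phi^\tau(a_1,\dots,a_k)=\lim_{x_1\to\tau}\cdots\lim_{x_k\to\tau}\phi(a_1x_1+\dots+a_kx_k).$$
The letter $F$ will always denote a finite set of Lipschitz functions on $X$.

We say that $\tau$ is *$r$-realizable* if, for every $F$ and $\epsilon>0$, the builder can force an outcome of $G_r$ that is $(1+\epsilon)$-unconditional and satisfies
$$|\phi(y)-\tau(\phi)|\le\epsilon$$
for every $\phi\in F$ and every unit vector $y$ in its span.

Since $-y$ is in the span whenever $y$ is, a realizable type gives the same value to $\phi(x)$ and $\phi(-x)$. Hence $\phi^\tau$ is even in each of its variables.

**Lemma 2.** *There is a $1$-realizable type $\sigma$, for which the outcomes can also be taken $\epsilon$-Euclidean.*

**Proof.** Direct the set of triples $d=(F,\epsilon,n)$ by increasing $F$, decreasing $\epsilon$ and increasing $n$. For each $d$ choose a sequence as in (D), and a unit vector $x_d$ in its span. Take an ultrafilter on the triples that contains every set $\{d:d\ge d_0\}$, and let $\sigma$ be its image under $d\mapsto x_d$.

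Given $F$, $\epsilon<1$ and the opponent's integer $n$, there is $d\ge(F,\epsilon/3,n)$ such that $|\phi(x_d)-\sigma(\phi)|\le\epsilon/3$ for all $\phi\in F$. The builder names the first $n$ vectors of the sequence chosen for $d$. $\square$

The next lemma says that a realizable type can be realized several times in succession.

**Lemma 3.** *Let $\tau$ be $r$-realizable, and let $F$, $\epsilon$ and $k$ be given. The builder can play $G_r$ a total of $k$ times so that each of the $k$ outcomes is $(1+\epsilon)$-unconditional and their spans $Y_1,\dots,Y_k$ satisfy*
$$\bigl|\phi(y_1+\dots+y_k)-\phi^\tau(\|y_1\|,\dots,\|y_k\|)\bigr|\le\epsilon$$
*whenever $\phi\in F$, $y_i\in Y_i$ and $\|y_i\|\le2$. If $r=1$ and $\tau=\sigma$, each outcome can be taken $\epsilon$-Euclidean.*

**Proof.** For $0\le i\le k$ put
$$\phi_i(z;a_{i+1},\dots,a_k)=\lim_{x_{i+1}\to\tau}\cdots\lim_{x_k\to\tau}\phi\Bigl(z+\sum_{l>i}a_lx_l\Bigr).$$
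Suppose that $Y_1,\dots,Y_{i-1}$ have been chosen, and consider the Lipschitz functions
$$y\mapsto\phi_i(y_1+\dots+y_{i-1}+a_iy;\ a_{i+1},\dots,a_k),$$
where $\phi\in F$, $y_l\in Y_l$, $\|y_l\|\le2$ and $0\le a_l\le2$. The parameters range over a compact set, so these functions form a totally bounded family in the uniform norm on the unit sphere of $X$.

Applying realizability to a finite net of this family, the builder can make every one of them differ by at most $\epsilon/k$, on the unit sphere of $Y_i$, from its limit along $\tau$. That limit is $\phi_{i-1}(y_1+\dots+y_{i-1};a_i,\dots,a_k)$. Now take $a_l=\|y_l\|$ and add the $k$ errors. $\square$

We now come to the main step. A Krivine blocking of length $k$ must be fixed once $k$ is known. It does not, however, have to know the dimensions that the opponent will ask for later.

**Lemma 4.** *There is a $2$-realizable type.*

**Proof.** Let $\sigma$ be as in Lemma 2, and let $N=\|\cdot\|^\sigma$. This is a seminorm on each $\mathbb R^n$, even in each variable and equal to $1$ on the unit vectors. It is therefore a norm for which the unit vectors form a normalized $1$-unconditional basis. If $\phi$ is $L$-Lipschitz then
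$$|\phi^\sigma(a)-\phi^\sigma(b)|\le LN(a-b).$$

Let $d=(F,\epsilon,k)$. By (K2) there are an integer $n$ and successive vectors $b_1,\dots,b_k\in\mathbb R^n$ with $N(b_l)=1$, such that each $\phi^\sigma$ with $\phi\in F$ oscillates by less than $\epsilon$ on the $N$-sphere of their span.

By the definition of the iterated limit, some vector $z=\sum_ib_1(i)x_i$ has $\|z\|$ as close as we like to $1$ and $\phi(z)$ as close as we like to $\phi^\sigma(b_1)$ for all $\phi\in F$. Normalizing it, we obtain a unit vector $x_d$ with
$$|\phi(x_d)-\phi^\sigma(b_1)|<\epsilon\qquad(\phi\in F).$$
Define a type $\tau$ from the vectors $x_d$, just as in the proof of Lemma 2.

Now let $F$ and $\epsilon$ be given. We may assume that $F$ contains the norm, and that all its members are $L$-Lipschitz. The opponent begins $G_2$ by naming $k$. The builder chooses $d\ge(F,\epsilon/4,k)$ such that $|\phi(x_d)-\tau(\phi)|\le\epsilon/4$ for $\phi\in F$, and keeps the first $k$ of the corresponding blocks $b_l\in\mathbb R^n$. Then
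$$|\phi^\sigma(b)-\tau(\phi)|\le3\epsilon/4\tag{1}$$
for every $\phi\in F$ and every $b$ in their span with $N(b)=1$. Split $\{1,\dots,n\}$ into successive intervals $I_1,\dots,I_k$ with $\operatorname{supp}(b_l)\subset I_l$.

The builder now privately runs the strategy of Lemma 3 for $n$ plays of $G_1$, with the type $\sigma$, the set $F$ and a small tolerance $\eta$. When the opponent names the integer $m_l$ in the $l$-th round, the builder makes the private plays numbered by $I_l$, each time as if $m_l$ had been named. This gives $\eta$-Euclidean sequences, which we regard as maps $U_i:\ell_2^{m_l}\to X$ for $i\in I_l$. He then names the images of the unit vectors under
$$V_l=\sum_{i\in I_l}b_l(i)U_i.$$

Consider a combination $y=\sum_lV_la_l$ of the vectors named, where $a_l\in\ell_2^{m_l}$. Put $b=\sum_l\|a_l\|_2b_l$, and normalize so that $N(b)=1$. Then $\|a_l\|_2\le1$ and $|b_l(i)|\le1$. For $i\in I_l$, the norm of $b_l(i)U_ia_l$ differs from $|b(i)|$ by at most $\eta$. Since $\phi^\sigma$ is even in each variable, Lemma 3 gives
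$$|\phi(y)-\phi^\sigma(b)|\le\eta':=(1+Ln)\eta\qquad(\phi\in F).\tag{2}$$

In particular $\bigl|\|y\|-1\bigr|\le\eta'$. Changing the signs of the coordinates of the $a_l$ does not change $b$, so the outcome is $(1+\eta')/(1-\eta')$-unconditional. By (1) and (2),
$$|\phi(y/\|y\|)-\tau(\phi)|\le3\epsilon/4+(1+L)\eta'.$$
The tolerance $\eta$ was chosen after $n$, so it can be taken small enough for both requirements. $\square$

The first half of Theorem 0·2 follows. Take $c=\tau(\phi)$, and apply Lemma 1 to the tree of initial segments of the outcomes.

## §3. Unconditional trees in an arbitrary space.

If $y=\sum a_ix_i$ is a combination of the vectors of an outcome, a *change of signs* of $y$ is a vector $y'=\sum\pm a_ix_i$.

**Lemma 5.** *Let $E\subset X$ be finite-dimensional and let $\epsilon>0$. The builder can force an outcome of $G_3$, consisting of non-zero vectors, such that*
$$\|z+y'\|\le(1+\epsilon)\|z+y\|$$
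*whenever $z\in E$, $y$ is a combination of the outcome, and $y'$ is a change of signs of $y$.*

**Proof.** Let $\tau$ be $2$-realizable, and suppose that the opponent names $k$. On $E\times\mathbb R^k$ define the seminorm
$$N(z,a)=\lim_{x_1\to\tau}\cdots\lim_{x_k\to\tau}\Bigl\|z+\sum a_ix_i\Bigr\|.$$
It is even in each $a_i$, and hence also in $z$. By convexity it is non-decreasing in each $|a_i|$, and
$$N(z,a)\ge\|z\|,\qquad N(z,a)\ge N(0,a)\ge\max_i|a_i|.\tag{3}$$

Fix a small $\eta>0$. Apply Lemma 3, with $r=2$ and tolerance $\eta/3$, to the functions $x\mapsto\|z+x\|$, where $z$ runs through a finite $\eta/3$-net of the unit ball of $E$. By homogeneity and (3), the spans $Y_i$ of the $k$ outcomes satisfy
$$(1-\eta)N(z,a)\le\|z+y_1+\dots+y_k\|\le(1+\eta)N(z,a)$$
for all $z\in E$ and $y_i\in Y_i$, where $a_i=\|y_i\|$.

A change of signs replaces $a_i$ by some $a_i'\le(1+\eta)a_i$, and
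$$N(z,a')\le N(z,a)+\eta N(0,a)\le(1+\eta)N(z,a).$$
So the required inequality holds with constant $(1+\eta)^2/(1-\eta)$. $\square$

We can now prove Theorem 0·1(i). The builder plays $G_3$ a total of $j$ times, each time using Lemma 5 with $E$ the span of all the vectors named before.

Let $x=y_1+\dots+y_j$, where $y_i$ is a combination of the $i$-th outcome. Put $s_i=y_1+\dots+y_i$ and $s_0=0$. For any change of signs $y_i'$ of $y_i$ we have
$$\|s_{i-1}\pm y_i'\|\le(1+\epsilon)\|s_i\|.$$
Taking half the sum and half the difference, we see that both $\|s_{i-1}\|$ and $\|y_i'\|$ are at most $(1+\epsilon)\|s_i\|$. Therefore
$$\|y_1'+\dots+y_j'\|\le j(1+\epsilon)^j\|x\|.$$
Since $\epsilon$ is arbitrary, Lemma 1 gives $u(X,\omega^3\cdot j)\le j$. $\square$

## §4. The spaces of Schlumprecht and of Gowers and Maurey.

From now on we take the side of the opponent. Suppose that the unit vectors of $c_{00}$ form a Schauder basis of $X$. We write $x<y$ if the support of $x$ ends before that of $y$ begins.

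It is convenient to have block versions of our games. In $B_0$ the opponent names an integer $p$, and the builder names a non-zero vector of $c_{00}$ supported beyond $p$. In $B_{r+1}$ the opponent names $k$, and then $B_0$ or $B_1$ is played $k$ times, according as $r=0$ or $r=1$. The opponent will always take $p$ at least as large as every index used so far, so the outcomes are block sequences.

**Lemma 6.** *Let $C<C'$, and let $x_1,\dots,x_m$ (where $m\ge0$) be unit vectors forming a sequence of rank at least $\omega^3\cdot j$ in $T(X,C)$. If $x_1',\dots,x_m'$ are sufficiently close to $x_1,\dots,x_m$, then the builder can play $B_2$ a total of $j$ times so that $x_1',\dots,x_m'$, followed by all the vectors he names, is $C'$-unconditional.*

**Proof.** The builder privately plays $G_3$ a total of $j$ times, staying in $T(X,C)$ by Lemma 1. Each play of $B_0$ corresponds to one private play of $G_1$.

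When the opponent names $p$, the builder responds privately to the integer $p+1$. The $p+1$ vectors he obtains are linearly independent, so their span contains a unit vector whose first $p$ coordinates vanish. He names a sufficiently long truncation of it.

The untruncated vectors, together with $x_1,\dots,x_m$, form a normalized block basis $(w_i)$ of a $C$-unconditional sequence. They are therefore $C$-unconditional. If $\sum\|w_i-w_i'\|\le\eta$, then
$$\Bigl\|\sum a_i(w_i-w_i')\Bigr\|\le\eta\max|a_i|\le C\eta\Bigl\|\sum a_iw_i\Bigr\|.$$
So $(w_i')$ is $C'$-unconditional when $\eta$ is small enough. The builder arranges this by making the errors summable. $\square$

Let $f(x)=\log_2(x+1)$. Schlumprecht's space $S$ (see [S]) is the completion of $c_{00}$ in the norm satisfying
$$\|x\|_S=\max\Bigl\{\|x\|_\infty,\ \sup f(M)^{-1}\sum_{i=1}^M\|E_ix\|_S\Bigr\}.$$
Here $M\ge2$, $E_1<\dots<E_M$ are intervals, and $Ex$ is the restriction of $x$ to $E$. The basis of $S$ is normalized and $1$-unconditional.

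An *$\ell_{1+}^n$-average with constant $\lambda$* is a unit vector that is a sum of $n$ successive non-zero vectors, each of norm at most $\lambda/n$. A *rapidly increasing sequence* (R.I.S.) *with constant $\lambda$* is a sequence $x_1<\dots<x_N$ of such averages, of lengths $n_1,\dots,n_N$, satisfying the growth conditions of [GM, §2]. All we need to know about these conditions is their form: $n_1$ must be at least a certain function of $N$ and $\lambda$, and $n_i$ at least a certain function of $|\operatorname{supp}(x_{i-1})|$ and $\lambda$.

We take the following facts from [GM].

**(a)** (Proof of Lemma 1.) *In $S$ or in $X_{GM}$, for every $n$ and $\lambda>1$ there is $k$ such that the span of any $k$ successive non-zero vectors contains an $\ell_{1+}^n$-average with constant $\lambda$.*

**(b)** (Lemma 2.) *If $x$ is such an average and $E_1<\dots<E_M$ are intervals, then $\sum\|E_ix\|\le\lambda(1+2M/n)$.*

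**(c)** (Lemmas 3 and 5.) *Let $x$ be the sum of a R.I.S. in $S$ of length $N$ with constant $2$. Then $\|x\|_S\le3N/f(N)$. If $M\ge f^{-1}(36N^2)$ and $y^*$ is a sum of $M$ successive functionals of norm at most $1$, then $|y^*(x)|\le3f(M)$.*

**(d)** (The main argument of §3.) *For arbitrarily large $k$ there are an integer $M_1$ and a rule assigning an integer $M_{i+1}$ to $x_1,\dots,x_i$, with the following property. If $x_1<\dots<x_k$ in $X_{GM}$, and each $x_i$ is the normalized sum of a R.I.S. of length $M_i$ with constant $41/40$, then*
$$\Bigl\|\sum x_i\Bigr\|\ge\tfrac13f(k)^{1/2}\Bigl\|\sum(-1)^ix_i\Bigr\|.$$

Theorem 0·1(iii) is now a matter of counting. By (a), one play of $B_1$ gives the opponent an average of any length he chooses. One play of $B_2$ therefore gives him a R.I.S. of any length he chooses, and $k$ plays of $B_2$ give him the vectors in (d). By Lemma 6,
$$u(X_{GM},\omega^3\cdot k)\ge\tfrac13f(k)^{1/2}$$
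for arbitrarily large $k$. Hence $u(X_{GM},\omega^4)=\infty$. $\square$

We can also finish the proof of Theorem 0·2. On $S$ consider the Lipschitz function
$$\phi(x)=\sup_p\bigl(\|[1,p]x\|_S+\|(p,\infty)x\|_S\bigr).$$
Let $T$ be a tree of linearly independent sequences of order at least $\omega^2+1$. Choose a one-term sequence of rank at least $\omega^2$, and let $u\in c_{00}$ be a unit vector very close to its span. Choose $M_0\ge2$ with $f(M_0)\ge2|\operatorname{supp}(u)|$, and then $n$ with $1.01(1+2M_0/n)\le1.02$.

Play $G_2$ inside $T$, truncating as in the proof of Lemma 6. By (a) we obtain an $\ell_{1+}^n$-average $v>u$ with constant $1.01$, such that $u$ and $v$ are as close as we like to the span of a single member of $T$. By (b), $\phi(v)\le1.02$.

Now estimate $f(M)^{-1}\sum_{i=1}^M\|E_i(u+v)\|_S$. If $2\le M\le M_0$, then by (b) it is at most $1+1.02/f(2)<1.65$. If $M>M_0$, it is at most $\frac12+1$. So $\|u+v\|_S\le1.65$, whereas $\phi(u+v)\ge2$. Thus $\phi$ is at least $1.21$ at the normalization of $u+v$. It follows that $\phi$ oscillates by more than $1/6$ on the unit sphere of the span of some member of $T$. $\square$

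## §5. Renormings of Hilbert space.

We first show that one play of $B_2$ is enough to reach the asymptotic sets of Odell and Schlumprecht. The next two lemmas follow the method of [OS]. We give the proofs because the number of vectors used matters. Products, quotients, moduli and square roots of vectors are taken coordinatewise.

**Lemma 7.** *For every $m\ge2$ and $0<\gamma<1/2$ there is $k$ with the following property. The span of any $k$ successive unit vectors of $\ell_2$ contains a unit vector $v$ for which there are non-negative $x,x^*$, with the same support as $v$, such that $\|x\|_S\le1$, $\|x^*\|_{S^*}\le1$, the vector $x/\|x\|_S$ is an $\ell_{1+}^m$-average in $S$ with constant $2$, and*
$$\bigl\||v|-\sqrt{x^*x}\bigr\|_2\le\sqrt\gamma.$$

**Proof.** For a probability vector $u\in c_{00}$, let $H(u)$ be the maximum of $\sum_tu_t\log x_t$ over non-negative $x$ in the unit ball of $S$. Let $x(u)$ be a maximizer with the same support as $u$, and let $x^*(u)=u/x(u)$ on that support and zero elsewhere. Differentiating at the maximum gives $x^*(u)(y)\le1$ for every non-negative $y$ in the ball. Hence $\|x^*(u)\|_{S^*}\le1$.

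Let $u_1<\dots<u_k$ be the squares of the given vectors, and let $E_i$ be the smallest interval containing the support of $u_i$. If $x\ge0$ and $\|x\|_S\le1$, then
$$\sum_t(u_i)_t\log x_t\le H(u_i)+\log\|E_ix\|_S,\qquad\sum_i\|E_ix\|_S\le f(k).$$
By concavity of the logarithm,
$$H\Bigl(\frac1k\sum u_i\Bigr)\le\frac1k\sum H(u_i)+\log\frac{f(k)}k.\tag{4}$$

Take $k=m^K$, with $K$ so large that $\log f(m^K)\le\gamma K$. For $0\le r\le K$, divide the $u_i$ into consecutive groups of size $m^r$. Let $h_r$ be $r\log m$ plus the mean, over these groups, of the value of $H$ at the average of the group. By (4), $h_K-h_0\le\gamma K$, so $h_r-h_{r-1}\le\gamma$ for some $r$. Hence some group has an average $u$, with subgroup averages $u^1<\dots<u^m$, such that
$$H(u)\le\frac1m\sum_lH(u^l)-\log m+\gamma.$$

Let $v$ be the normalized sum of the given vectors in this group, so that $v^2=u$. Put $x=m^{-1}\sum_lx(u^l)$ and $x^*=x^*(u)$, and let $q=x/x(u)$ on the support of $u$. Then $x^*x=uq$, and
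$$\sum u_t\log q_t\ge-\gamma,\qquad\sum u_tq_t=x^*(x)\le\|x\|_S\le1.$$
Jensen's inequality gives $\|x\|_S\ge e^{-\gamma}>1/2$, so $x/\|x\|_S$ is an average of the required kind. It also gives $\sum u_t\sqrt{q_t}\ge e^{-\gamma/2}$, so
$$\bigl\||v|-\sqrt{x^*x}\bigr\|_2^2=\sum u_t(1-\sqrt{q_t})^2\le2-2e^{-\gamma/2}\le\gamma.\qquad\square$$

Let $\mathbf Q$ be the set of vectors in $c_{00}$ with rational coordinates.

**Lemma 8.** *For every $0<\delta<1$ there are subsets $A_1,A_2,\dots$ of $c_{00}$, contained in the unit ball of $\ell_2$, with the following properties.*

*(i) If $v\in A_m$, $w\in A_n$ and $m\ne n$, then $|\langle v,w\rangle|\le\delta$.*

*(ii) Every $v\in A_n$ is a limit of vectors in $A_n\cap\mathbf Q$ with the same support.*

*(iii) For every $n$, the opponent can play $B_2$ so that the span of the outcome contains two orthogonal unit vectors of $A_n$, each a change of signs of the other.*

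**Proof.** Choose even integers $N_1<N_2<\cdots$ with $3(f(N_1)/N_1)^{1/2}\le\delta/3$ and $N_{n+1}\ge f^{-1}(36N_n^2)$.

Call $(x,x^*)$ an *$N$-pair* if $x=\sum_{i=1}^Nx_i$ and $x^*=\sum_{i=1}^Nx_i^*$, where $x_i$ and $x_i^*$ are non-negative, have the same support and have norm at most $1$ in $S$ and $S^*$ respectively, and the normalized $x_i$ form a R.I.S. with constant $2$. Then $\sqrt{x^*x/N}$ has Euclidean norm at most $1$.

Let $A_n$ consist of those $v\in c_{00}$ with $\|v\|_2\le1$ such that
$$\bigl\||v|-\sqrt{x^*x/N_n}\bigr\|_2<\delta/3$$
for some $N_n$-pair. Property (ii) holds because this inequality is strict.

Let $(x,x^*)$ be an $N$-pair and $(y,y^*)$ an $M$-pair, where $N=N_m<M=N_n$. We have $\|x^*\|_{S^*}\le f(N)$. By (c) and positivity,
$$x^*(y)\le3Mf(N)/f(M),\qquad y^*(x)\le3f(M).$$
The Cauchy–Schwarz inequality gives
$$\bigl\langle\sqrt{x^*x/N},\sqrt{y^*y/M}\bigr\rangle\le\Bigl(\frac{x^*(y)\,y^*(x)}{NM}\Bigr)^{1/2}\le3\Bigl(\frac{f(N)}N\Bigr)^{1/2}\le\frac\delta3,$$
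and (i) follows.

For (iii), the opponent names $N=N_n$. In the $i$-th play of $B_1$ he uses Lemma 7, with $\sqrt\gamma<\delta/3$ and with $m$ large enough for the growth conditions of a R.I.S., to obtain a unit vector $v_i$. The vectors $N^{-1/2}\sum v_i$ and $N^{-1/2}\sum(-1)^iv_i$ belong to $A_n$. They are orthogonal because $N$ is even. $\square$

We now define the norm for Theorem 0·1(ii). Fix $j\ge1$, a rational $\theta\in(0,1)$, and $0<\delta<1/2$ with $j^2\delta\le1-\theta$. Take the sets $A_n$ of Lemma 8, and let $\kappa$ be an injection from the finite sequences in $\mathbf Q$ to $\mathbb N$. Call a sequence $g<z_1<\dots<z_j$ in $\mathbf Q$ *special* if
$$z_i\in A_{\kappa(g,z_1,\dots,z_{i-1})}\qquad(1\le i\le j).$$

Let $W_0=\{g\in\mathbf Q:\|g\|_2\le\delta\}$. Let $W_{r+1}$ be the set of rational absolutely convex combinations of the elements of $W_r$ and the vectors
$$\theta(g+z_1+\dots+z_j),\qquad g\in W_r,\quad(g,z_1,\dots,z_j)\text{ special}.$$
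Put $W=\bigcup W_r$ and
$$|||x|||=\sup_{h\in W}\langle h,x\rangle.$$
By induction every $h\in W$ has $\|h\|_2\le j/(1-\theta)$, so this is an equivalent norm on $\ell_2$. Call the resulting space $X$. The closure of $W$ is convex and symmetric, so it is the dual ball of $X$.

The reason for the recursion is that a special sequence may now begin with an almost arbitrary functional of the *new* dual ball. This lets us use the vectors that the builder names first, over which the opponent has very little control.

Suppose that $T(X,C)$ has order at least $\omega^3\cdot j+\omega$, and let $C'>C$. There are arbitrarily long sequences of rank at least $\omega^3\cdot j$. Passing to a block basis does not decrease the rank in $T(X,C)$. So by (K1) there is a pair of unit vectors of rank at least $\omega^3\cdot j$ that is as nearly isometric as we like to the unit vector basis of some $\ell_p^2$.

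In $\ell_p^2$, the distance from $(1,1)$ to the line through $(1,-1)$ equals the norm of $(1,-1)$. Perturb the pair into $c_{00}$, as Lemma 6 permits, and let $v_0$ and $y_0$ be its sum and difference, scaled by a common factor. We can arrange that
$$|||y_0|||=1,\qquad\operatorname{dist}_X(v_0,\mathbb Ry_0)\ge1-\delta.$$
By the Hahn–Banach theorem and the density of $W$ in the dual ball, there is $g\in W$ with
$$\langle g,v_0\rangle\ge1-2\delta,\qquad|\langle g,y_0\rangle|\le\delta.$$
Let $q$ be the largest index in the supports of $v_0$ and $y_0$. We may choose $g$ with both inequalities strict and then mix in a small multiple of a suitable element of $W_0$. In this way we also arrange that $\max\operatorname{supp}(g)\ge q$.

The builder now plays $B_2$ a total of $j$ times, according to Lemma 6, and the opponent keeps all the vectors beyond the support of $g$. In the $i$-th play the opponent takes
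$$n_i=\kappa(g,z_1,\dots,z_{i-1}).$$
By Lemma 8(iii) he obtains orthogonal Euclidean unit vectors $v_i,y_i\in A_{n_i}$ that are changes of signs of each other. He then chooses $z_i\in A_{n_i}\cap\mathbf Q$, with the same support as $v_i$, such that $\|z_i-v_i\|_2\le\delta$. Thus $\langle z_i,v_i\rangle\ge1-\delta$ and $|\langle z_i,y_i\rangle|\le\delta$.

Put $v=v_0+\dots+v_j$ and $y=y_0+\dots+y_j$. Then $v$ is a change of signs of $y$, so $|||v|||\le C'|||y|||$. Since $(g,z_1,\dots,z_j)$ is special,
$$|||v|||\ge\theta(j+1)(1-2\delta).\tag{5}$$

We claim that
$$|\langle h,y\rangle|\le D:=1+2j^2\delta\qquad(h\in W).\tag{6}$$
Write $Y=y_1+\dots+y_j$. If $h\in W_0$, then $|\langle h,y\rangle|\le|||y_0|||+\delta\|Y\|_2\le1+j\delta$. The bound (6) passes to absolutely convex combinations. So it remains to consider
$$h=\theta(g'+z_1'+\dots+z_j'),$$
where $(g',z_1',\dots,z_j')$ is special and $g'\in W$ satisfies (6). There are three cases.

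Suppose first that $g'=g$. Then $|\langle g',y\rangle|\le\delta$, and every $z_i'$ vanishes on $y_0$. Let $t\ge0$ be maximal such that $z_i'=z_i$ for all $i\le t$. Since $\kappa$ is injective, Lemma 8(i) gives $|\langle z_i',y_l\rangle|\le\delta$ for $l\ge1$, unless $i=l\le t+1$. If $i=l\le t$, the same bound holds by the choice of $z_i$. At most one term remains, and it is at most $1$. Hence $|\langle h,y\rangle|\le\delta+1+j^2\delta\le D$.

In the other two cases $g'\ne g$. Then none of the indices $\kappa(g',z_1',\dots,z_{i-1}')$ is one of the $n_l$, so
$$|\langle z_1'+\dots+z_j',Y\rangle|\le j^2\delta.$$

If the support of $g'$ contains an index at least $q$, then every $z_i'$ vanishes on $y_0$. So
$$|\langle h,y\rangle|\le\theta(D+j^2\delta)\le\theta D+(1-\theta)\le D.$$

If it does not, then $\langle g',Y\rangle=0$. So
$$|\langle h,y\rangle|\le|\langle h,y_0\rangle|+j^2\delta\le1+j^2\delta\le D.$$
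This proves (6).

Combining (5) and (6), and letting $C'$ decrease to $C$, we obtain
$$u(X,\omega^3\cdot j+\omega)\ge\frac{\theta(1-2\delta)}{1+2j^2\delta}\,(j+1).$$
Taking $\theta$ close to $1$ and then $\delta$ small completes the proof of Theorem 0·1. $\square$

Two questions remain open. For finite $m\ge1$ our results place $\sup_Xu(X,\omega^3\cdot j+m)$ between $j$ and $j+1$, and we have not determined these values. Also, the norm just constructed depends on $j$. We do not know whether a single space can satisfy $u(X,\omega^3\cdot j)=j$ for every $j$.
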